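\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Hct}{H_{\mathrm{ct}}}
\newcommand{\RInv}{\mathrm{RInv}}
\newcommand{\sm}{\setminus}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\begin{document}

\title{Dominating Sets and Top-Degree Cohomology for
Chevalley Groups over Number Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
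\maketitle

\begin{abstract}
We answer in the negative a question of Br\"uck, Santos Rego and Sroka,
which extends the Church--Farb--Putman vanishing conjecture to
Chevalley groups over Euclidean number rings. For every principal
number ring with infinitely many units, we prove that the rational
cohomology does vanish in codimensions less than the domination number
of the Dynkin diagram. This bound is attained, for every root system,
over the integers of $\QQ(\sqrt{29})$. The conjectured range is correct
and optimal for fields of narrow class number one with at least five
archimedean places.
\end{abstract}

\section{Introduction}

In low degrees, the rational cohomology of an arithmetic group is given
by invariant differential forms, as Borel \cite{bo} showed. At the
other end, Borel and Serre \cite{bo-se} computed the virtual
cohomological dimension $\nu$, above which the cohomology is zero. It
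may be zero in degree $\nu$ as well; Lee and Szczarba \cite{le-sz}
proved this for $SL_n$ over a Euclidean number ring. Church, Farb and
Putman \cite{cfp1} conjectured that $H^{\nu-i}(SL_n(\ZZ);\QQ)=0$ for
all $i<n-1$. We shall call $i$ the \emph{codimension}.

Br\"uck, Santos Rego and Sroka \cite{bss} asked whether the same
pattern holds for all Chevalley groups over all Euclidean number rings.
We will show that it fails for every root system of rank at least two,
and we will find the best range of vanishing which holds for all such
rings with infinitely many units.

The earlier vanishing theorems known to us concern bounded codimension.
For $SL_n(\ZZ)$, codimension one is due to Church and Putman
\cite{ch-pu}, and codimension two to Br\"uck, Miller, Patzt, Sroka and
Wilson \cite{bmpsw}. Codimension one is also known for $Sp_{2n}(\ZZ)$
\cite{bps} and for $SL_n$ over the Gaussian and Eisenstein integers
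\cite{kmpw}. Over rings with infinitely many units, codimension zero
was treated for $SL_n$ over principal rings with a real embedding in
\cite{cfp2}, and for the classical types over Euclidean rings in
\cite{bss}.

Let $K$ be a number field with ring of integers $R$ and with $s$
archimedean places, and put $K_\infty=K\otimes\RR$. By Dirichlet's
theorem, $R^\times$ has rank $s-1$. Let $G$ be a simply connected,
almost simple Chevalley group, $\Delta$ the set of nodes of its Dynkin
diagram, and $r=|\Delta|$ its rank. If $X$ is the symmetric space of
$G(K_\infty)$, then $G(R)$ has virtual cohomological dimension
$\nu=\dim X-r$. The question of \cite{bss} reads as follows.

\begin{qu}
\label{qu}
If $R$ is Euclidean, is $H^{\nu-i}(G(R);\QQ)=0$ for all $i<r$?
\end{qu}

Our answer involves the Dynkin diagram only as a graph.

\begin{defi}
For $D\subseteq\Delta$, let $\overline D$ consist of the nodes which
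belong to $D$ or are adjacent to a node of $D$. For $k\geq1$, put
$$
\gamma_k=\min_{D\subseteq\Delta}
\bigl(\,k|D|+|\Delta\sm\overline D|\,\bigr).
$$
\end{defi}

Thus $\gamma_1$ is the {\bf domination number}, the least size of a set
$D$ with $\overline D=\Delta$. The values are easily listed:
$$
\begin{array}{c|cccc}
 & \gamma_1 & \gamma_2 & \gamma_3 & \gamma_k\ (k\geq4)\\ \hline
A_r,\,B_r,\,C_r,\,F_4,\,G_2 & \lceil r/3\rceil & \lceil 2r/3\rceil & r & r\\
D_r\ (r\geq 4) & \lceil (r-1)/3\rceil & \lceil 2(r-1)/3\rceil & r-1 & r\\
E_6,\,E_7,\,E_8 & 3 & 4,\,5,\,5 & r-1 & r
\end{array}
$$

Suppose that $R$ is principal and $s\geq2$. We prove in Theorem
\ref{thm-main} that the cohomology vanishes in codimensions
$i<\gamma_1$, and in codimensions $i<\gamma_{s-1}$ if $K$ has narrow
class number one. In the latter case it does not vanish in codimension
$\gamma_{s-1}$, provided that $\gamma_{s-1}=r$ or that $PGL_2(R)$ has a
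cuspidal class of degree $s$. For the Euclidean ring
$\ZZ[(1+\sqrt{29})/2]$, the true range is therefore about a third of
the one in Question \ref{qu}.

The earlier work proceeds through generators and relations for the
Steinberg module. We use instead the resolution of this module by the
Tits building, which expresses the cohomology in high degrees through
the cohomology of the $2^r$ standard parabolic subgroups. Two kinds of
classes occur there. Those given by invariant forms may have very small
degree, but they cancel one another. We see this by recognizing their
total contribution as cohomology with supports in a subvariety of large
codimension. Any other class on a simple factor of rank $d$ has degree
at least $sd$, and it disturbs the cancellation only at the nodes of
that factor and at their neighbours. This is how dominating sets enter.
The only analytic input is Franke's theory of automorphic forms
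\cite{fr1}, which we use in the manner of Li and Sun \cite{li-su}.

\begin{rk}
Our method gives nothing when $s=1$, that is, for $\ZZ$ and for
imaginary quadratic rings. In particular, we make no claim about the
original conjecture of \cite{cfp1}. Only six Euclidean number rings
have $s=1$.
\end{rk}

\section{Cubes of parabolic subgroups}

We first fix some notation. From now on $R$ is principal, and
cohomology has coefficients in $\CC$ unless others are shown. The shift
$A[-k]$ of a complex $A$ raises degrees by $k$. We write $A\geq n$ if
$H^j(A)=0$ for $j<n$. If the cone of a map $A\to A'$ is $\geq n$, then
$H^n(A)\to H^n(A')$ is injective.

\begin{defi}
A {\bf cube} on a finite set $I$ consists of complexes $F(J)$ for
$J\subseteq I$, together with transitive restriction maps
$F(J)\to F(J')$ for $J'\subseteq J$. Its {\bf total complex} is
$$
\tau_IF=\bigoplus_{J\subseteq I}F(J)[-|I\sm J|],
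$$
where the differential combines those of the $F(J)$ with the
alternating sum of the maps $F(J)\to F(J\sm\{\alpha\})$.
\end{defi}

Graded vector spaces are regarded as complexes with zero differential.
The functor $\tau_I$ is exact. If $F(J)=0$ unless $J\subseteq I'$, then
\begin{equation}
\label{eq-face}
\tau_IF=(\tau_{I'}F)[-|I\sm I'|].
\end{equation}

Let $T$ be the standard torus of $G$, $W$ the Weyl group, and $\rho$
half the sum of the positive roots. For $J\subseteq\Delta$, let
$P_J=M_JN_J$ be the standard parabolic subgroup whose Levi factor $M_J$
has simple roots $J$. Let $G_J$ be the derived group of $M_J$, and put
$T_J=T\cap G_J$. Since $G$ is simply connected, $G_J$ is the product of
the simply connected groups $G_C$ over the connected components $C$ of
$J$. Moreover, the fundamental weights $\omega_\beta$, $\beta\notin J$,
identify $M_J(R)/G_J(R)$ with $(R^\times)^{\Delta\sm J}$. Our main
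object is the cube
$$
F(J)=H^*(P_J(R)).
$$

\begin{lem}
\label{lem-ss}
The cohomology in degree $r+i$ of the total complex of the cube of
cochains $J\mapsto C^*(P_J(R))$ is dual to $H^{\nu-i}(G(R))$. Filtering
this complex by $|\Delta\sm J|$ gives a spectral sequence with
$E_2=H^*(\tau_\Delta F)$.
\end{lem}

\pf
Put $\Gamma=G(R)$, and let $St$ be the Steinberg module of $G(K)$ over
$\CC$. The group $G(K_\infty)$ is connected, so $\Gamma$ preserves the
orientation of $X$, and Borel--Serre duality \cite{bo-se} gives
$H^{\nu-i}(\Gamma)\cong H_i(\Gamma;St)$. Since $R$ is principal,
$\Gamma$ is transitive on the chambers of the Tits building
(\cite{st}, Theorem 18). By the Solomon--Tits theorem, the sequence
$$
0\to St\to\CC[\Gamma/P_\emptyset(R)]\to
\bigoplus_{|J|=1}\CC[\Gamma/P_J(R)]\to\cdots\to\CC\to0
$$
is exact. The first assertion follows by dualizing and applying
Shapiro's lemma, and the second is immediate.
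\qed
\medskip

We next remove the unipotent radicals and the central tori. For an
algebraic group $H$ over $K$, a boldface letter denotes the
complexification $\mathbf H=\prod_\sigma H(\CC)$ of $H(K_\infty)$, where
$\sigma$ runs over the embeddings $K\to\CC$. A weight
$\lambda=(\lambda_\sigma)$ of $\mathbf T$ is {\bf dominant at} $\alpha$
if $\langle\lambda_\sigma,\alpha^\vee\rangle\geq0$ for all $\sigma$,
and it {\bf vanishes at} $\alpha$ if all these numbers are zero.

Suppose that $\lambda$ is dominant at every node of $I$. For
$J\subseteq I$, let $V_J(\lambda)$ be the irreducible $\bM_J$-module
with highest weight $\lambda$. For $J'\subseteq J$, there is a unique
$\bM_{J'}$-equivariant projection $V_J(\lambda)\to V_{J'}(\lambda)$
preserving a chosen highest weight vector. Together with restriction,
these projections make
$$
H_\lambda(J)=H^*(G_J(R);V_J(\lambda))
$$
a cube on $I$. The group $T(R)$ acts on this cube. The action is
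semisimple, since on each $H_\lambda(J)$ a subgroup of finite index,
generated by $T_J(R)$ and the centre of $M_J(R)$ in $T(R)$, acts by
scalars.

For $w=(w_\sigma)\in\prod_\sigma W$, put
$\ell(w)=\sum\ell(w_\sigma)$ and $\lambda_w=(w_\sigma\rho-\rho)$. Recall
that $\rho-w_\sigma\rho$ is a sum of simple roots, in which $\alpha$
occurs exactly when the reflection in $\alpha$ occurs in a reduced word
for $w_\sigma$. Let $S(w)$ be the set of nodes which occur for some
$\sigma$. Then $|S(w)|\leq\ell(w)$, and $\lambda_w$ vanishes outside
$\overline{S(w)}$. For $B\subseteq\Delta$, let
$$
I(w,B)=\{\alpha\notin B\mid\lambda_w\mbox{ is dominant at }\alpha\},
\qquad
\Lambda_B=\bigotimes_{\beta\in B}H^{>0}(R^\times).
$$

\begin{lem}
\label{lem-graded}
The cube $F$ has a finite filtration whose associated graded cube is
the direct sum, over all $w$ and $B$, of the cubes
$$
F_{w,B}(J)=
\begin{cases}
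\Lambda_B\otimes H_{\lambda_w}(J)^{T(R)}[-\ell(w)]
  &\mbox{if }J\subseteq I(w,B),\\
0&\mbox{otherwise.}
\end{cases}
$$
\end{lem}

\pf
Write $\RInv$ for derived invariants. By van Est's theorem, the derived
invariants of the algebraic group $\bN_J$ on an algebraic module agree
with those of $N_J(R)$. Algebraic $\bM_J$-modules are semisimple, so in
their derived category there is a unique isomorphism
\begin{equation}
\label{eq-split}
\RInv(\bN_J,\CC)\cong\bigoplus_aH^a(\mathfrak n_J)[-a]
\end{equation}
inducing the identity on cohomology. By Kostant's theorem \cite{ko},
$H^a(\mathfrak n_J)$ is the sum of the $V_J(\lambda_w)$ over those $w$
of length $a$ for which $\lambda_w$ is dominant on $J$. We obtain the
usual decomposition
$$
F(J)=\bigoplus_wH^*(M_J(R);V_J(\lambda_w))[-\ell(w)].
$$

Let $J'\subseteq J$, and write $P'=P_{J'}\cap M_J=M_{J'}N'$. On the
summand with coefficients $V=V_J(\lambda_w)$, the map $F(J)\to F(J')$
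is restriction to
$$
H^*(P'(R);V)=\bigoplus_bH^*(M_{J'}(R);H^b(\mathfrak n';V))[-b].
$$
By the uniqueness of \eqref{eq-split} for $J'$, the term with index $b$
lies in the summands of $F(J')$ of length $\ell(w)+b$. Hence the
summands of length at least $a$ form a subcube, for every $a$. Again by
semisimplicity, the map $\RInv(\bN',V)\to V$ is the inclusion on the
summand $V^{\bN'}=V_{J'}(\lambda_w)$ and is zero on the others. The
component with $b=0$ is therefore restriction to $M_{J'}(R)$ followed
by the projection of coefficients. Thus the associated graded cube is
the sum over $w$ of the cubes
$J\mapsto H^*(M_J(R);V_J(\lambda_w))[-\ell(w)]$, extended by zero where
$\lambda_w$ is not dominant on $J$.

We filter each of these by the Hochschild--Serre filtration for
$G_J(R)\subseteq M_J(R)$, which is natural in $J$. The corresponding
spectral sequence has
$$
E_2=H^*\bigl((R^\times)^{\Delta\sm J}\bigr)\otimes
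H_{\lambda_w}(J)^{T(R)}.
$$
Let $Z$ be the connected centre of $M_J$. If $Z(R)$ acts nontrivially
on $V_J(\lambda_w)$, then $E_2=0$. Otherwise $E_2$ injects into the
$E_2$ term for the direct product $Z(R)\times G_J(R)$. In both cases
the spectral sequence degenerates. Finally,
$H^*((R^\times)^{\Delta\sm J})$ is the sum of the $\Lambda_B$ with
$B\cap J=\emptyset$, compatibly with restriction.
\qed

\section{Invariant forms}

In this section we study the cube of continuous cohomology groups
$$
E(J)=\Hct^*(G_J(K_\infty)).
$$
By van Est's isomorphism, $E(J)$ is the algebra of invariant forms on
the symmetric space of $G_J(K_\infty)$. The group $T(K_\infty)$ acts on
$E$ through its finite group of components. The following result is
related to Franke's topological model \cite{fr2} for the part of the
cohomology which has the Hecke eigenvalues of the constant function.

\begin{prop}
\label{prop-forms}
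For every $L\subseteq\Delta$, we have
$(\tau_LE)^{T_L(K_\infty)}\geq2|L|$.
\end{prop}

\pf
The proof does not use the connectedness of the diagram, so we may
replace $G$ by $G_L$ and assume that $L=\Delta$. Let $\theta$ be the
standard Cartan involution of $G(K_\infty)$, extended holomorphically
to $\bG$, and put $g^t=\theta(g)^{-1}$. This operation preserves
$\bM_J$ and $\bG_J$, and it takes $\bN_J$ to the opposite radical. For
$H=M_J$ or $G_J$, let
$$
Y(H)=\{h^th\mid h\in\mathbf H\}.
$$
This is a smooth irreducible variety on which $\mathbf H$ acts
transitively by $y\cdot h=h^tyh$. It retracts onto the compact dual of
the symmetric space of $H(K_\infty)$. By Cartan's theorem, its
invariant holomorphic forms are closed and represent each cohomology
class exactly once. They form the algebra $\Hct^*(H(K_\infty))$.

Put $Y=Y(G)$ and $O_J=Y\cap\bN_J^t\bM_J\bN_J$. The set $O_J$ is open,
nonempty and stable under $\bP_J$. The Bruhat decomposition gives
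$O_J\cap O_{J'}=O_{J\cap J'}$. Let $O$ be the union of the $O_J$ with
$J\neq\Delta$.

We claim that $Y\sm O$ has codimension at least $r$. The argument is
the usual one for orbits on symmetric varieties (see \cite{ri-sp}). The
connected groups $\bP_{\{\alpha\}}$ generate $\bG$, so every proper
closed irreducible subset of $Y$ is moved by one of them, and then
sweeps out an irreducible set of larger dimension. Starting from a
component $Y'$ of $Y\sm O$ of codimension $c$, we reach a dense set in
at most $c$ steps. Thus $Y'\cdot\bP_J$ is dense for some $J$ with
$|J|\leq c$. It meets $O_J$, and hence $Y'$ meets $O_J$. This forces
$J=\Delta$, proving the claim.

It follows that $H^j(Y,O)=0$ for $j<2r$. By Mayer--Vietoris, these
groups are the cohomology of the total complex of the cube of de Rham
complexes of the $O_J$.

By uniqueness of factorization, the map $(m,n)\mapsto n^tmn$ identifies
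$(Y\cap\bM_J)\times\bN_J$ with $O_J$. In particular $Y\cap\bM_J$ is
connected. The $\bM_J$-orbits in $\{m\in\bM_J\mid m^t=m\}$ are open,
because a tangent vector $\xi=\xi^t$ at $m$ equals $x^tm+mx$ for
$x=m^{-1}\xi/2$. Hence $Y\cap\bM_J=Y(M_J)$, and the inclusion of
$Y(M_J)$ in $O_J$ is a homotopy equivalence. Restriction to $Y(M_J)$
and the inclusion of invariant forms are therefore quasi-isomorphisms
of cubes. We conclude that the cube
$$
\widetilde E(J)=\Hct^*(M_J(K_\infty))
=E(J)^{T(K_\infty)}\otimes{\textstyle\bigwedge}\mathfrak a_J^*
$$
satisfies $\tau_\Delta\widetilde E\geq2r$. Here $\mathfrak a_J$ is the
$(-1)$-eigenspace of $\theta$ on the centre of the Lie algebra of
$\bM_J$.

Restriction to the $G_J$ is a map of cubes
$\widetilde E\to E^{T(K_\infty)}$. It remains to show that this map
splits, and for this it suffices that the spaces
$E(J)^{T(K_\infty)}\otimes1$ form a subcube. Let $J'\subseteq J$, and
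let $\mathbf Z$ be the connected centre of $\bM_{J'}\cap\bG_J$. We must
show that the pullback of an invariant form under
$$
\mathbf Z\times Y(G_{J'})\to Y(G_J),\qquad(z,y)\mapsto y\cdot z,
$$
has no component of positive degree along $\mathbf Z$. The pullback is
invariant, so this may be checked in cohomology. The map factors
through $\bG_J\times Y(G_{J'})$. The algebra $H^*(\bG_J)$ is generated
by primitive classes of degree at least three, while the primitive
classes of a torus have degree one. Hence $H^*(\bG_J)\to H^*(\mathbf Z)$
vanishes in positive degrees, as required.
\qed
\medskip

Without taking invariants, we still have a bound in terms of dominating
sets.

\begin{co}
\label{co-forms}
If $H^j(\tau_LE)\neq0$, there is a set $L'\subseteq L$ with
$L\subseteq\overline{L'}$ and $j\geq|L|+|L'|$.
\end{co}

\pf
Choose a character $\chi$ of $T_L(K_\infty)$ which occurs in
$H^j(\tau_LE)$. Let $L'$ be the set of $\alpha\in L$ for which $\chi$
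is trivial on $\alpha^\vee(K_\infty^\times)$. Inner automorphisms act
trivially on cohomology, so $\chi$ can occur in $E(J)$ only if
$J\subseteq L'$. By \eqref{eq-face} and Proposition \ref{prop-forms},
$j\geq2|L'|+|L\sm L'|$. If some $\alpha\in L$ were outside
$\overline{L'}$, then $\alpha^\vee$ would centralize $G_{L'}$. It would
act trivially on every $E(J)$ in which $\chi$ occurs, contradicting
$\alpha\notin L'$.
\qed

\section{Comparison with the arithmetic groups}

We now measure the difference between $H_\lambda$ and $E$. Results like
the next one are due to Li and Sun \cite{li-su}. We include a proof
because the factor $s$ in the range is essential for us.

\begin{prop}
\label{prop-stable}
Let $V$ be an irreducible algebraic $\bG$-module. The cone of the
restriction map $\Hct^*(G(K_\infty);V)\to H^*(G(R);V)$ is $\geq sr$.
\end{prop}

\pf
Let $\mathcal M$ be the space of automorphic forms on
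$G(R)\backslash G(K_\infty)$ which have the generalized infinitesimal
character of $V^*$. We use two theorems of Franke (\cite{fr1}, Theorems
18 and 14). The first says that
$H^*(G(R);V)=H^*(\mathfrak g,\mathfrak k;\mathcal M\otimes V)$. The
restriction map is induced by the inclusion of the subspace
$\mathcal M_0$ of constant functions in $\mathcal M$. The second gives
a finite filtration of $\mathcal M/\mathcal M_0$ whose quotients are
direct summands of finite sums of modules of two kinds:
\begin{itemize}
\item[(i)] nontrivial irreducible summands $\pi$ of
$L^2(G(R)\backslash G(K_\infty))$;
\item[(ii)] modules obtained by normalized induction from
$P_J(K_\infty)$, $J\neq\Delta$, of $\pi\otimes|\xi|\otimes\mathcal P$.
Here $\pi$ is an irreducible unitary representation of $M_J(K_\infty)$,
$\xi$ is a real dominant weight orthogonal to $J$, and $\mathcal P$ is
the space of polynomials in the $\log|\omega_\beta|$, $\beta\notin J$.
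\end{itemize}
It suffices to show that these modules have no cohomology with
coefficients in $V$ in degrees less than $sr$. Since $\mathcal P$ is a
union of iterated extensions of the trivial module, we may omit it. The
modules are then tensor products over the archimedean places $v$, and
by the K\"unneth formula we need only prove vanishing in degrees less
than $r$ at each place.

A nontrivial irreducible unitary representation of a connected
noncompact simple Lie group with finite centre has no cohomology, with
any finite-dimensional coefficients, in degrees less than the real rank
(\cite{bo-wa}, V.3.4). In case (i), each $\pi_v$ is nontrivial, since
$G(R)G(K_v)$ is dense in $G(K_\infty)$. This settles case (i).

In case (ii), suppose that the factor at $v$ has cohomology in degree
$j$. Let $(\lambda_\sigma)$ be the highest weight of $V$, let $\sigma$
run over the embeddings above $v$, and let $e$ be their number. By the
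formula for the cohomology of an induced module (\cite{bo-wa},
III.3.3), there is a $w=(w_\sigma)$ with two properties. First,
$$
\mu:=\sum_\sigma w_\sigma(\lambda_\sigma+\rho)=\mu'-e\xi,
$$
where $\mu'$ lies in the span of $J$. Second, some irreducible summand
$\pi'$ of the restriction of $\pi_v$ to $G_J(K_v)$ has cohomology in a
degree $q\leq j-\ell(w)$, with coefficients of highest weight
$(w_\sigma(\lambda_\sigma+\rho)-\rho)$.

Let $U$ be the union of the components of $J$ on which $\pi'$ is
nontrivial. The theorem quoted above gives $q\geq|U|$. On any other
component $C$ the coefficients must be trivial, by Wigner's lemma. The
part of $\mu'$ in the span of $C$ is then $e\rho_C$, where $\rho_C$ is
half the sum of the positive roots of $G_C$.

Let $\beta\in\Delta\sm U$, and write $[x]$ for the coefficient of
$\beta$ when a weight $x$ is expanded in simple roots. We have
$[\xi]\geq0$, since $\xi$ is dominant. If $\beta\notin J$, then
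$[\mu']=0$. If $\beta$ lies in a component $C$ of $J$, then
$[\mu']=e[\rho_C]<e[\rho]$, because the highest root of $G$ involves
$\beta$ and is not a root of $G_C$. In both cases $[\mu]<e[\rho]$. On
the other hand, if the reflection in $\beta$ occurred in no $w_\sigma$,
we would have $[\mu]=\sum[\lambda_\sigma+\rho]\geq e[\rho]$. Thus every
$\beta\notin U$ occurs in $w$, and $j\geq q+\ell(w)\geq r$.
\qed
\medskip

We apply this to one simple factor at a time. Fix a weight $\lambda$
which is dominant on a set $I$. For connected $C\subseteq I$, let $V_C$
be the $\bG_C$-module $V_C(\lambda)$, with the action of $T$ twisted so
as to fix the highest weight vector. As a module for
$\bG_J\rtimes\mathbf T$, the space $V_J(\lambda)$ is the tensor product
of the character $\CC_\lambda$ and the $V_C$ for the components $C$ of
$J$. Consider the restriction map
$$
\phi_C:\Hct^*(G_C(K_\infty);V_C)\to H^*(G_C(R);V_C).
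$$
By Wigner's lemma, its source is $E(C)$ if $\lambda$ vanishes on $C$,
and is zero otherwise.

For $U\subseteq I$, let $Q(U)$ be the tensor product of the cones of
the $\phi_C$ over the components of $U$. Proposition
\ref{prop-stable}, applied to the groups $G_C$, gives
\begin{equation}
\label{eq-Q}
Q(U)\geq s|U|.
\end{equation}
An element of $T(R)$ on which all the roots in $U$ are trivial acts
trivially on $Q(U)$. Finally, define
\begin{equation}
\label{eq-block}
\Pi_I(U)=\CC_\lambda\otimes Q(U)\otimes(\tau_LE)[-|I\sm(U\cup L)|],
\end{equation}
where $L$ is the set of nodes of $I\sm\overline U$ at which $\lambda$
vanishes.

Call a family $\cA$ of nonempty connected sets of nodes {\bf closed} if
it contains all nonempty connected subsets of its members. Let
$H_\cA(J)$ be the tensor product of $\CC_\lambda$ with one factor for
each component $C$ of $J$, namely the target of $\phi_C$ if $C\in\cA$,
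and its source if $C\notin\cA$. This is a cube: we restrict, and then
apply $\phi$ to those new components which have entered $\cA$. For
$\cA\subseteq\cA'$, the $\phi_C$ give a map of cubes
$H_\cA\to H_{\cA'}$. When $\cA$ contains all connected sets,
$H_\cA=H_\lambda$.

\begin{lem}
\label{lem-blocks}
For closed families $\cA\subseteq\cA'$, both $\tau_IH_\cA$ and the cone
of $\tau_IH_\cA\to\tau_IH_{\cA'}$ are, up to $T(R)$-equivariant
quasi-isomorphism, iterated extensions of complexes $\Pi_I(U)$ with
$U\subseteq I$.
\end{lem}

\pf
We use induction on $|I|$. For the empty family, \eqref{eq-face} gives
$\tau_IH_\cA=\Pi_I(\emptyset)$. Adding members in order of size, we see
that it suffices to treat the cone when $\cA'=\cA\cup\{C\}$ and
$C\subseteq I$. The map $H_\cA(J)\to H_{\cA'}(J)$ is then an
isomorphism unless $C$ is a component of $J$, that is, unless
$J=C\cup J'$ with $J'\subseteq I\sm\overline C$. For these $J$ its cone
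is $Q(C)\otimes H_\cA(J')$. They form an interval in the lattice of
subsets of $I$, and hence a subquotient of the total complex of cones.
The terms outside the interval are acyclic, so the cone in question is
quasi-isomorphic to
$$
Q(C)\otimes(\tau_{I\sm\overline C}H_\cA)[-|(I\cap\overline C)\sm C|].
$$
We apply the inductive hypothesis to $I\sm\overline C$. The tensor
product and shift above turn $\Pi_{I\sm\overline C}(U')$ into
$\Pi_I(C\cup U')$, which completes the proof.
\qed

\section{The top degree}

We can now state and prove the main result. Recall that $K$ has narrow
class number one when $R$ is principal and its units take all possible
signs at the real places.

\begin{defi}
A {\bf cusp class} for $R$ is an element of $H^s(PGL_2(R))$ which
vanishes on the upper triangular subgroup, and whose pullback to
$SL_2(R)$ is not in the image of $\Hct^s(SL_2(K_\infty))$.
\end{defi}

\begin{thm}
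\label{thm-main}
Let $R$ be a principal number ring with $s\geq2$.
\begin{itemize}
\item[(a)] $H^{\nu-i}(G(R);\QQ)=0$ for $i<\gamma_1$.
\item[(b)] If $K$ has narrow class number one, then
$H^{\nu-i}(G(R);\QQ)=0$ for $i<\gamma_{s-1}$.
\item[(c)] If, in addition, $\gamma_{s-1}=r$ or $R$ has a cusp class,
then $H^{\nu-\gamma_{s-1}}(G(R);\QQ)\neq0$.
\end{itemize}
\end{thm}

\pf
By Lemmas \ref{lem-graded} and \ref{lem-blocks}, together with
\eqref{eq-face}, $\tau_\Delta F$ is an iterated extension of complexes
\begin{equation}
\label{eq-piece}
\Lambda_B\otimes\Pi_I(U)^{T(R)}[-\ell(w)-|\Delta\sm I|],
\end{equation}
where $\lambda=\lambda_w$, $I=I(w,B)$ and $U\subseteq I$. Suppose that
\eqref{eq-piece} has cohomology in degree $r+i$. By Lemma \ref{lem-ss},
parts (a) and (b) will follow if we show that $i\geq\gamma_1$ and
$i\geq\gamma_{s-1}$, respectively.

Put $S=S(w)$, and let $L$ be as in \eqref{eq-block}. Since $\lambda$
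vanishes outside $\overline S$, we have
\begin{equation}
\label{eq-cover}
\Delta=\overline U\cup\overline S\cup B\cup L.
\end{equation}
By \eqref{eq-Q} and the K\"unneth formula, there is a $j$ such that
\begin{equation}
\label{eq-count}
i\geq\ell(w)+|B|+(s-1)|U|+(j-|L|)
\end{equation}
and
\begin{equation}
\label{eq-inv}
\bigl(\CC_\lambda\otimes H^*(Q(U))\otimes H^j(\tau_LE)\bigr)^{T(R)}\neq0.
\end{equation}

\smallskip\noindent
(a) Take $L'$ from Corollary \ref{co-forms}, and let
$D=U\cup S\cup B\cup L'$. By \eqref{eq-cover}, $\overline D=\Delta$.
Since $s\geq2$, \eqref{eq-count} gives $i\geq|D|\geq\gamma_1$.

\smallskip\noindent
(b) We use \eqref{eq-inv} twice. First, for $\alpha\in L$, the group
$\alpha^\vee(R^\times)$ acts trivially on $\CC_\lambda$ and on $Q(U)$.
Hence $H^j(\tau_LE)$ has a nonzero vector fixed by $T_L(R)$. By
hypothesis $T_L(R)$ meets every component of $T_L(K_\infty)$, so
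Proposition \ref{prop-forms} gives $j\geq2|L|$.

Second, let $\beta\in S\sm U$. Choose a cocharacter $\eta$ of $T$ which
pairs to $k>0$ with $\beta$ and to zero with the other simple roots.
The group $\eta(R^\times)$ acts trivially on $Q(U)$, and through a
finite quotient on $\tau_LE$. Therefore the character
$$
\lambda(\eta(u))=\prod_\sigma\sigma(u)^{-km_\sigma}
$$
has finite order on $R^\times$. Here $m_\sigma\geq0$ is the coefficient
of $\beta$ in $\rho-w_\sigma\rho$, and not all $m_\sigma$ are zero.
Taking absolute values and applying Dirichlet's theorem, we find that
the numbers $\sum_{\sigma\mid v}m_\sigma$ are proportional to the local
degrees $[K_v:\RR]$. They are thus all positive, and $\beta$ occurs in
at least $s$ of the $w_\sigma$. It follows that $\ell(w)\geq s|S\sm U|$.

With $D=U\cup S$, \eqref{eq-count} and \eqref{eq-cover} now give
$$
i\geq(s-1)|D|+|B|+|L|\geq(s-1)|D|+|\Delta\sm\overline D|\geq\gamma_{s-1}.
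$$

\smallskip\noindent
(c) Among the sets attaining the minimum which defines $\gamma_{s-1}$,
let $D$ be one of least size. If $\gamma_{s-1}=r$, then $D$ is empty.
In any case, no two nodes of $D$ are adjacent. For if two were, one of
them would have valence at most two. Removing it from $D$ would remove
at most one node from $\overline D$, and would give a smaller set
attaining the minimum.

Put $I=\overline D$, $B=\Delta\sm I$ and $n=r+\gamma_{s-1}$. Choose a
nonzero $u\in H^1(R^\times)$ and, if $D$ is not empty, a cusp class
$c$. The action of $M_D$ by conjugation on its simple factors, together
with the characters $\omega_\beta$ for $\beta\in B$, defines a
homomorphism
$$
P_D(R)\to M_D(R)\to PGL_2(R)^D\times(R^\times)^B.
$$
Let $x\in F(D)$ be the pullback of $c^{\otimes D}\otimes u^{\otimes B}$.
Its degree in $\tau_\Delta F$ is $s|D|+|B|+r-|D|=n$.

We first show that $x$ is a permanent cycle in the spectral sequence of
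Lemma \ref{lem-ss}. For $J\subseteq D$, the homomorphism above takes
$P_J(R)$ to upper triangular matrices in the factors indexed by
$D\sm J$. The class $c$ lifts to a cocycle of $PGL_2(R)$ relative to
the upper triangular subgroup. The cross product of these relative
cocycles and of the copies of $u$ pulls back to a cocycle in the total
complex of the cube $J\mapsto C^*(P_J(R))$ on $D$. After a shift, this
is a subcomplex of the total complex on $\Delta$, and the component of
our cocycle at $D$ represents $x$.

The proof of (b) shows that $E_2$ vanishes in total degree $n-1$. It
therefore suffices to prove that $x$ is nonzero in
$H^n(\tau_\Delta F)$. All the complexes $\tau_\Delta F_{w,B}$ are
$\geq n$, so each step of the filtration of Lemma \ref{lem-graded}
induces an injection on $H^n$. Hence it is enough that the leading term
of $x$ be nonzero in cohomology. This term is
$u^{\otimes B}\otimes c^{\otimes D}\in F_{1,B}(D)$, where $c$ is now
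pulled back to $SL_2(R)$. We are reduced to showing that, for
$\lambda=0$, the class $c^{\otimes D}$ is nonzero in
$H^m(\tau_IH_\lambda)^{T(R)}$, where $m=n-2|B|$.

Let $\cA$ consist of the one-element subsets of $D$. The space
$\Lambda_B$ is nonzero in degree $|B|$, and the complexes
\eqref{eq-piece} are $\geq n$. Thus $\Pi_I(U)^{T(R)}\geq m$ for every
$U$, and by Lemma \ref{lem-blocks} the map
$$
H^m(\tau_IH_\cA)^{T(R)}\to H^m(\tau_IH_\lambda)^{T(R)}
$$
is injective. The element $c^{\otimes D}$ of $H_\cA(D)=H_\lambda(D)$ is
an invariant cocycle of $\tau_IH_\cA$. If it were a coboundary, it
would be a sum of restrictions from the spaces $H_\cA(D\cup\{\beta\})$
with $\beta\in I\sm D$. Each such $\beta$ is adjacent to some
$\alpha\in D$, and the component of $D\cup\{\beta\}$ containing
$\alpha$ is not in $\cA$. The factor at $\alpha$ of any restriction
from $D\cup\{\beta\}$ therefore lies in the image of
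$\phi_{\{\alpha\}}$. All these restrictions thus vanish in
$\bigotimes_{\alpha\in D}\operatorname{coker}\phi_{\{\alpha\}}$, while
$c^{\otimes D}$ does not.
\qed

\begin{ex}
\label{ex-cusp}
Let $K$ be totally real of narrow class number one, and let $f\neq0$ be
a Hilbert cusp form of parallel weight two for $SL_2(R)$. The quotient
$PGL_2(R)/PSL_2(R)=R^\times/R^{\times2}$ is identified with
$\{\pm1\}^s$ by taking signs. It carries $f\,dz_1\wedge\cdots\wedge dz_s$
to $2^s$ forms which are antiholomorphic in different sets of
variables, so their sum is a nonzero invariant cuspidal harmonic form.
The cuspidal harmonic forms inject into cohomology, their classes
vanish at the cusp, and their span meets that of the invariant forms
only in zero (see \cite{fre}, Chapter III, or \cite{ha}). Hence $R$ has
a cusp class.

The ring $\ZZ[(1+\sqrt{29})/2]$ is Euclidean for the norm
(\cite{ha-wr}, Section 14.8), and its unit $(5+\sqrt{29})/2$ has norm
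$-1$. Its Hilbert modular surface is birational to a K3 surface
\cite{hi-vv}, whose holomorphic 2-form gives such an $f$.
\end{ex}

Since $\gamma_1<r$ whenever $r\geq2$, Theorem \ref{thm-main} and this
example settle Question \ref{qu}.

\begin{co}
\label{co-29}
Let $R=\ZZ[(1+\sqrt{29})/2]$. For every $G$, the highest degree in
which $G(R)$ has nonzero rational cohomology is $\nu-\gamma_1$. Thus
Question \ref{qu} has a negative answer for every $G$ of rank at least
two, and the range in Theorem \ref{thm-main}(a) cannot be improved for
any $G$, even among Euclidean rings.
\end{co}

For $SL_n(R)$, this degree is $n^2-1-\lceil(n-1)/3\rceil$. The smallest
counterexample is $H^7(SL_3(R);\QQ)\neq0$, where $\nu=8$. In the other
direction, the table of the $\gamma_k$ gives:

\begin{co}
Let $K$ have narrow class number one. Suppose that $s\geq5$, or that
$s=4$ and $G$ is not of type $D$ or $E$. Then the highest degree in
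which $G(R)$ has nonzero rational cohomology is $\nu-r$.
\end{co}

This is exactly the range proposed in Question \ref{qu}. It applies,
for instance, to every Chevalley group over $\ZZ[e^{2\pi i/11}]$.

\section{Final remarks}

\begin{rk}
The vanishing statements do not require $G$ to be simply connected. For
any isogenous Chevalley group $G'$, the map $G(R)\to G'(R)$ has finite
kernel and its image has finite index, so it induces an injection on
rational cohomology.
\end{rk}

\begin{rk}
The proof of Theorem \ref{thm-main}(c) also bounds the top Betti
number. Suppose that $\mathcal C$ is a $d$-dimensional space whose
nonzero elements are cusp classes. The argument applies to every
nonzero element of $\mathcal C^{\otimes D}\otimes H^1(R^\times)^{\otimes B}$,
and gives
$$
\dim H^{\nu-\gamma_{s-1}}(G(R);\QQ)\geq d^{\,|D|}(s-1)^{|B|}.
$$
Classes attached in this way to cusp forms and units on a Levi subgroup
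belong to Harder's theory of Eisenstein cohomology \cite{ha}, where
their existence depends on the poles of Eisenstein series. Here the
vanishing theorem forces them to survive.
\end{rk}

\begin{rk}
The hypothesis $s\geq2$ enters through the term $(s-1)|U|$ in
\eqref{eq-count}. When $s=1$, Proposition \ref{prop-stable} does not
prevent the complexes $Q(U)$ from contributing in codimension zero. To
treat $\ZZ$ and the five Euclidean imaginary quadratic rings along
these lines, one would need finer information about automorphic forms
of level one.
\end{rk}

\end{document}
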